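\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title[Bispecial transformations and Rees algebras]{Geometric realizations of bispecial\\ transformations via Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
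We give a short proof of the theorem of Occhetta, Romano, Sol\'a Conde and Wi\'sniewski on the existence and uniqueness of a smooth geometric realization of a bispecial transformation. The realization is a union of four explicit open sets: two line bundles and two deformations to the normal cone. Existence follows by finding them in the projective spectrum of a graded ring, and uniqueness by recognizing them as sets of semistable points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\C^*$-action on a projective variety has several geometric quotients, all birational to one another. In the 1990s Brion and Procesi \cite{BP}, Reid \cite{Reid} and Thaddeus \cite{Th} showed how blowups and flips arise in this way. W{\l}odarczyk \cite{Wl} went in the opposite direction, attaching to a birational map a variety with a $\C^*$-action, called a cobordism. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} study a projective version of this notion: a \emph{geometric realization} of a birational map is a projective $\C^*$-variety whose two extremal geometric quotients are related by the given map.

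Their first example already shows the idea of the present paper. The diagonal action on $\PP^1\times\PP^1\times\PP^1$, with coordinates $y_1,y_2,y_3$, realizes the standard Cremona transformation of the plane. After blowing up $(0,0,0)$ and $(\infty,\infty,\infty)$, the fixed locus consists of two planes and six points. Each plane has a neighborhood that is a line bundle over it. At a fixed point such as $(\infty,0,0)$ we have coordinates $u=y_1^{-1},y_2,y_3$, and the quotient map is
\[
(u,y_2,y_3)\longmapsto (uy_2,uy_3).
\]
This is the deformation of the affine plane to the normal cone of the origin, which is a fundamental point of the transformation. So the threefold is covered by two line bundles and two deformations to the normal cone, one of each for the map and for its inverse.

The main theorem of \cite{ORSW} concerns bispecial transformations, which are resolved by one smooth blowup on each side (Definition \ref{def:bispecial}). There the realization is obtained by flipping a $\PP^1$-bundle twice. The flips are constructed with Nakano's contractibility criterion, the action is carried along by Blanchard's lemma, and projectivity is recovered at the end from Kleiman's criterion and the intersection numbers of the orbits. Uniqueness is obtained by undoing the flips, by means of \cite[Lemma 8.5]{ORSW1} and \cite[Theorem 3.1]{ORSW3}. We will instead deduce both halves of the theorem from a covering by four open sets, as in the example. No flip or contraction has to be constructed, and the only facts about $\C^*$-actions that we use are the Bia{\l}ynicki-Birula theorem and the basic properties of GIT quotients.

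Several of our ingredients are known. Realizing a birational map by the projective spectrum of a multisection ring is an idea of Barban, Romano, Sol\'a Conde and Urbinati \cite{BRSU}, developed by Barban, Occhetta and Sol\'a Conde \cite{BOS}; they obtain normal realizations under finite generation hypotheses. Our ring is an instance of their construction: in the language of \cite{BOS}, it defines an unpruning of the $\PP^1$-bundle used in \cite{ORSW}. The deformation to the normal cone \cite[Chapter 5]{Fu} is the usual cobordism of a smooth blowup (cf.\ \cite{Wl,Wl2}), and describing a $\C^*$-variety by divisors on its quotients is classical (see for instance \cite{FZ}). What we add is the computation of the four charts, which gives smoothness at once, and a direct argument for uniqueness.

\medskip
\noindent{\bf Outline.} Section \ref{sec:actions} fixes the terminology and states the standard results that we need. In Section \ref{sec:construction} we prove the following statement, which is \cite[Theorem 4.6]{ORSW}.

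\begin{theorem*}
A bispecial transformation of type $(m_-,m_+)$ between smooth polarized pairs $(Y_-,H_-)$ and $(Y_+,H_+)$ has exactly one smooth, equalized, B-type geometric realization of criticality three in which $Y_\pm$ has normal bundle $(1-m_\pm)H_\pm$.
\end{theorem*}

\section{$\C^*$-actions}\label{sec:actions}

Varieties are complex, irreducible and separated. For a divisor $D$ we view $\cO(D)$ as a sheaf of rational functions. In this section $X$ is a smooth projective variety with a nontrivial $\C^*$-action. The terminology is that of \cite{ORSW}.

\subsection{Fixed-point components}\label{ssec:fixed}
For $x\in X$ put $x_\pm:=\lim_{\lambda\to0}\lambda^{\pm1}x$. The fixed-point components $Y_-$ and $Y_+$ that contain $x_-$ and $x_+$ for general $x$ are the \emph{sink} and the \emph{source}; the others are \emph{inner}. The action is of \emph{B-type} if $Y_\pm$ are divisors, and \emph{equalized} if every point that is not fixed has trivial isotropy. A rational function $f$ has \emph{weight} $j$ if $f(\lambda^{-1}x)=\lambda^jf(x)$.

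We need two consequences of the Bia{\l}ynicki-Birula theorem \cite{BB}. First, an inner component has normal weights of both signs, hence codimension at least two. Second, for a B-type action the set $\{x\mid x_\pm\in Y_\pm\}$ is open, and equivariantly isomorphic to the total space of the normal bundle of $Y_\pm$.

\subsection{Polarizations and criticality}
Let $L$ be an ample line bundle with a linearization, and let $\mu_L(y)$ be the weight on the fiber of $L$ at a fixed point $y$. It equals the weight of any eigensection that does not vanish at $y$. The values of $\mu_L$ are called \emph{critical values}. We have $\mu_L(x_-)<\mu_L(x_+)$ unless $x$ is fixed, and the smallest and largest critical values are attained only on $Y_-$ and $Y_+$, respectively. The \emph{criticality} of $(X,L)$ is the number of critical values minus one. The criticality of $X$ is the minimum of these numbers over all $L$.

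\subsection{Quotients}\label{ssec:quot}
For a rational number $\tau$ with $\mu_L(Y_-)\le\tau\le\mu_L(Y_+)$, set
\[
X(\tau):=\{x\in X\mid \mu_L(x_-)\le\tau\le\mu_L(x_+)\}.
\]
The following facts are standard \cite[Theorems 1.10 and 2.1]{MFK}.
\begin{itemize}
\item A point lies in $X(\tau)$ if and only if, for some $d>0$, a section of $dL$ of weight $d\tau$ does not vanish at it.
\item There is a good quotient $X(\tau)\to Q(\tau)$. It is an affine morphism onto a normal projective variety, and it is a geometric quotient on the open set where both inequalities above are strict.
\item There is an ample $\Q$-divisor $A_\tau$ on $Q(\tau)$ such that, for $d$ sufficiently divisible, the sections of $dL$ of weight $d\tau$ are the pullbacks of the sections of $dA_\tau$.
\end{itemize}

Assume from now on that the action is equalized. If $\tau$ is not critical, the action on $X(\tau)$ is free, so $X(\tau)\to Q(\tau)$ is a principal $\C^*$-bundle by Luna's slice theorem \cite[Appendix to Chapter 1]{MFK}. In particular there is a rational function $t$ of weight one, and $\C(X)=K(t)$, where $K$ is the field of invariant functions. We identify a variety with function field $K(t)$ with the set of its local rings; equalities and unions of such varieties are meant in this sense.

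Let $a<b$ be values of $\tau$ with no critical value strictly between them, and let $c=(a+b)/2$. Then $T:=X(a)\cap X(b)=X(c)$ is a principal bundle over $G:=Q(c)$, and the inclusions induce morphisms $p:G\to Q(a)$ and $p':G\to Q(b)$. The divisor of $t$ on $T$ is the pullback of a divisor $D$ on $G$. For $g\in K^*$, the divisor of $gt^j$ on $T$ is then the pullback of $\dv g+jD$, and so
\begin{equation}\label{eq:torsor}
T=\Spec_G\bigoplus_{j\in\Z}\cO_G(jD)\,t^j .
\end{equation}
The next lemma is well known (cf.\ \cite{BP,Th}).

\begin{lemma}\label{lem:linear}
The divisor $p^*A_a+p'^*A_b$ is ample, and $p'^*A_b-p^*A_a\equiv(b-a)D$.
\end{lemma}

\begin{proof}
For $d$ sufficiently divisible, take nonzero sections $s,s'$ of $dL$ of weights $da,db$. Their divisors on $T$ are the pullbacks of divisors $B\sim dp^*A_a$ and $B'\sim dp'^*A_b$. Since $ss'$ has weight $2dc$, we have $B+B'\sim 2dA_c$. Since $s'/s=gt^{d(b-a)}$ with $g\in K^*$, we have $B'-B=\dv g+d(b-a)D$.
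\end{proof}

\subsection{Geometric realizations}
For a B-type action, the first and the last geometric quotients are $Y_-$ and $Y_+$, by Section \ref{ssec:fixed}. Both have function field $K$, and the resulting birational map $Y_-\dashrightarrow Y_+$ sends $x_-$ to $x_+$ for general $x$. One says that $X$ is a \emph{geometric realization} of this map \cite[Definition 2.10 and Remark 2.9]{ORSW}.

\section{Constructing geometric realizations}\label{sec:construction}

\begin{definition}[{\cite[Definition 4.1]{ORSW}}]\label{def:bispecial}
Let $H_\pm$ be ample divisors on smooth projective varieties $Y_\pm$, and let $m_\pm$ be positive integers. A birational map $\psi:Y_-\dashrightarrow Y_+$ is \emph{bispecial of type} $(m_-,m_+)$ if $\psi=\pi_+\circ\pi_-^{-1}$, where $\pi_\pm:W\to Y_\pm$ are blowups along smooth centers $Z_\pm$, whose exceptional divisors $E_\pm$ satisfy
\begin{equation}\label{eq:bispecial}
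L_+\sim m_-L_--E_-,\qquad L_-\sim m_+L_+-E_+,\qquad\text{with } L_\pm:=\pi_\pm^*H_\pm .
\end{equation}
\end{definition}

\begin{remark}
As in \cite[Remark 4.3]{ORSW}, the centers are the fundamental loci of $\psi$ and $\psi^{-1}$. They are nonempty and may be disconnected, and their components have codimension at least two. No assumption is made on the Picard groups. Note that the curves contracted by $\pi_\pm$ cover $E_\pm$, and have negative intersection with it. By \eqref{eq:bispecial}, no curve is contracted by both $\pi_-$ and $\pi_+$. Hence $W$ is finite over $Y_-\times Y_+$, and it is the normalization of the graph of $\psi$.
\end{remark}

\begin{setup}\label{setup}
Let $\psi$ be as in Definition \ref{def:bispecial}. Put $K:=\C(W)=\C(Y_\pm)$ and $M:=L_+-L_-$. By \eqref{eq:bispecial} there are divisors $N_\pm\sim(m_\pm-1)H_\pm$ on $Y_\pm$ such that
\begin{equation}\label{eq:M}
M=\pi_-^*N_--E_-=E_+-\pi_+^*N_+ .
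\end{equation}
If $\cI$ denotes the ideal sheaf of $Z_-$, then
\begin{equation}\label{eq:push}
\pi_{-*}\cO_W(jM)=\cI^{\max(j,0)}\,\cO_{Y_-}(jN_-)\qquad\text{for all } j\in\Z.
\end{equation}
Let $t$ be a variable of weight one over $K$. We define two sheaves of subalgebras of $K[t,t^{-1}]$ on $Y_-$, and two on $Y_+$:
\begin{align*}
\cR_0&:=\bigoplus_{j\ge0}\cO_{Y_-}(jN_-)\,t^j, &
\cR_1&:=\bigoplus_{j\in\Z}\pi_{-*}\cO_W(jM)\,t^j,\\
\cR_3&:=\bigoplus_{j\ge0}\cO_{Y_+}(jN_+)\,t^{-j}, &
\cR_2&:=\bigoplus_{j\in\Z}\pi_{+*}\cO_W(jM)\,t^j .
\end{align*}
Let $U_i$ be the relative spectrum of $\cR_i$. Replacing $\psi$ by $\psi^{-1}$ and $t$ by $t^{-1}$ changes $M$ into $-M$ and exchanges $U_i$ with $U_{3-i}$. This is the symmetry to which we refer below.
\end{setup}

Projectivity will come from a classical lemma of Zariski \cite{Za} (cf.\ \cite[Lemma 2.8]{HK}).

\begin{lemma}\label{lem:Zariski}
Let $F,B,B'$ be divisors on a smooth projective variety $Y$, with $B,B'$ base point free, and let $\Sigma:=\HH^0(Y,B)\oplus\HH^0(Y,B')$. Then $\bigoplus_{a,b\ge0}\HH^0(Y,F+aB+bB')$ is a finite $\Sym\Sigma$-module.
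\end{lemma}

\begin{proof}
Let $\rho:P\to Y$ be the projectivization of $\cO(B)\oplus\cO(B')$. The space $\Sigma$ generates $\cO_P(1)$, so it defines a morphism $\varphi:P\to\PP(\Sigma)$. Our module is $\bigoplus_{k\ge0}\HH^0\big(\PP(\Sigma),(\varphi_*\rho^*\cO(F))(k)\big)$, which is finite by Serre's theorem.
\end{proof}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, the union $U_0\cup U_1\cup U_2\cup U_3$ is a smooth, equalized, B-type geometric realization of $\psi$ of criticality three, with $Y_\pm|_{Y_\pm}\sim(1-m_\pm)H_\pm$. Every geometric realization of $\psi$ with these properties is equivariantly isomorphic to it.
\end{theorem}

\begin{proof}
Steps 1 and 2 construct the realization. Steps 3, 4 and 5 prove that it is unique, and that no polarization has criticality smaller than three.

\medskip
\noindent{\em Step 1: Description of the varieties $U_i$.}\par\medskip

The variety $U_0$ is the total space of $\cO_{Y_-}(-N_-)$. It is smooth, and its fixed locus is the zero section $Y_-$, whose normal bundle is $-N_-\sim(1-m_-)H_-$.

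Let $V\subset Y_-$ be a small affine open set, let $h$ generate $\cO_V(N_-)$, and put $u:=(ht)^{-1}$. By \eqref{eq:push}, $\cR_1(V)$ is the extended Rees algebra $\cO(V)[u,\cI(V)u^{-1}]$. If $V$ does not meet $Z_-$, this is $\cO(V)[u,u^{-1}]$. Around a point of $Z_-$ we may assume that $\cI(V)=(f_1,\dots,f_r)$, where $f=(f_1,\dots,f_r):V\to\C^r$ is a smooth morphism. Consider
\[
S:=\cO(V)[u,y_1,\dots,y_r]\big/(uy_1-f_1,\dots,uy_r-f_r).
\]
The morphism $(u,y):\Spec S\to\C^{r+1}$ is a base change of $f$, hence smooth. Therefore $\Spec S$ is smooth and $u$ is not a zero divisor. It follows that $S$ embeds into $S[u^{-1}]=\cO(V)[u,u^{-1}]$, with image $\cR_1(V)$. So $U_1$ is smooth, and its fixed locus, given by $u=y_1=\dots=y_r=0$, is a copy of $Z_-$.

By symmetry $U_2$ and $U_3$ are smooth, with fixed loci $Z_+$ and $Y_+$, and $Y_+$ has normal bundle $(1-m_+)H_+$. Each $\cR_i$ is locally generated by functions of weight $\pm1$. A point where all of these vanish is fixed, and any other point has trivial isotropy.

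\medskip
\noindent{\em Step 2: The varieties $U_i$ cover a projective variety.}\par\medskip

Choose $q>0$ such that $qH_\pm$ and $qH_\pm-N_\pm$ are very ample, and set
\[
R_d:=\bigoplus_{j=-d}^{(q+1)d}\HH^0(W,\,dqL_-+jM)\,t^j,\qquad X:=\Proj\bigoplus_{d\ge0}R_d .
\]
This definition is symmetric, up to multiplying $R_d$ by $t^{-qd}$, because $dqL_-+jM=dqL_+-(qd-j)M$. By \eqref{eq:push} and symmetry, the summand of $R_d$ of weight $j$ is $t^j$ times
\begin{equation}\label{eq:ranges}
\begin{cases}
\HH^0\big(Y_-,\,dqH_-+jN_-\big)&\text{if } -d\le j\le0,\\
\HH^0\big(W,\,(qd-j)L_-+jL_+\big)&\text{if } 0\le j\le qd,\\
\HH^0\big(Y_+,\,dqH_+-(j-qd)N_+\big)&\text{if } qd\le j\le(q+1)d.
\end{cases}
\end{equation}
In particular, the summands of $R_1$ of weights $-1,0,q,q+1$ are
\begin{align*}
\Sigma_0&=\HH^0(Y_-,qH_--N_-)\,t^{-1}, & \Sigma_1&=\HH^0(Y_-,qH_-),\\
\Sigma_2&=\HH^0(Y_+,qH_+)\,t^{q}, & \Sigma_3&=\HH^0(Y_+,qH_+-N_+)\,t^{q+1}.
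\end{align*}
For $i=1,2,3$, the sum over $d$ and $j$ of the summands in the $i$-th line of \eqref{eq:ranges} is a finite module over $\Sym(\Sigma_{i-1}\oplus\Sigma_i)$. This is Lemma \ref{lem:Zariski}, applied with $F=0$ in the first and third lines. In the second line we apply it to $qL_-$ and $qL_+$, once for each residue of $j$ modulo $q$. Hence $\bigoplus_dR_d$ is finite over the subalgebra generated by the $\Sigma_i$. So $X$ is a projective variety, $\cO_X(1)$ is an ample line bundle, and $X$ is covered by the affine open sets
\[
X_s=\Spec\bigcup_{d\ge0}s^{-d}R_d,\qquad 0\ne s\in\Sigma_i,\quad i=0,\dots,3 .
\]

Let $s\in\Sigma_1$, and let $V\subset Y_-$ be the affine open set where $s$, as a section of $qH_-$, does not vanish. Every integer $j$ lies in $[-d,(q+1)d]$ for large $d$, so the coefficient of $t^j$ in $\cO(X_s)$ is
\[
\bigcup_{d\gg0}s^{-d}\HH^0(W,\,dqL_-+jM)=\HH^0(\pi_-^{-1}V,\,jM).
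\]
Thus $\cO(X_s)=\cR_1(V)$.

Now let $s=gt^{-1}\in\Sigma_0$, and let $V\subset Y_-$ be the affine open set where $g$, as a section of $qH_--N_-$, does not vanish. No negative power of $t$ occurs in $s^{-d}R_d$. For $j\ge0$, the first line of \eqref{eq:ranges}, applied to the weight $j-d$, shows that the coefficient of $t^j$ in $\cO(X_s)$ is
\[
\bigcup_{d\ge j}g^{-d}\HH^0\big(Y_-,\,d(qH_--N_-)+jN_-\big)=\HH^0(V,\,jN_-).
\]
Thus $\cO(X_s)=\cR_0(V)$.

In both cases the sets $V$ cover $Y_-$. Together with symmetry, this gives
\[
\bigcup_{0\neq s\in\Sigma_i}X_s=U_i,\qquad X=U_0\cup U_1\cup U_2\cup U_3 .
\]
By Step 1, $X$ is smooth and the action is equalized. The open sets $U_0$ and $U_3$ show that the divisors $Y_-$ and $Y_+$ are the sink and the source, and have the required normal bundles. The birational map between them induces the identity of $K$, so it is $\psi$. Finally, at a fixed point of $U_i$ some section in $\Sigma_i$ does not vanish. The critical values of $\cO_X(1)$ are therefore $-1,0,q,q+1$.

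\medskip
\noindent{\em Step 3: The quotients of an arbitrary realization.}\par\medskip

From now on $X$ is any smooth, equalized, B-type realization of $\psi$ with the prescribed normal bundles, and $L$ is a polarization of criticality \emph{at most} three. Choose rational numbers $\mu_L(Y_-)=a_0<a_1<a_2<a_3=\mu_L(Y_+)$ that include all the critical values. Write $\C(X)=K(t)$ with $t$ of weight one, and put
\[
X_i:=X(a_i),\qquad Q_i:=Q(a_i),\qquad A_i:=A_{a_i}.
\]
The sets $X_i$ cover $X$. We will prove that $X_i=U_i$ for a suitable choice of $t$.

For $i=1,2,3$, let $T_i:=X_{i-1}\cap X_i$. It is a principal bundle over a variety $G_i$, given by a divisor $D_i$ as in \eqref{eq:torsor}. By Section \ref{ssec:fixed}, $X_0$ and $X_3$ are the normal bundles of $Y_-$ and $Y_+$, and $T_1$ and $T_3$ are the complements of their zero sections. Hence $Q_0=G_1=Y_-$, $Q_3=G_3=Y_+$, and
\begin{equation}\label{eq:ends}
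X_0=\Spec_{Y_-}\bigoplus_{j\ge0}\cO(jD_1)\,t^j,\qquad X_3=\Spec_{Y_+}\bigoplus_{j\ge0}\cO(-jD_3)\,t^{-j}.
\end{equation}
The hypothesis on the normal bundles says that $D_1\sim N_-$ and $D_3\sim-N_+$.

The varieties $Q_1$ and $Q_2$ have function field $K$, because $\mu_L(x_-)<a_1<a_2<\mu_L(x_+)$ for general $x$. By Lemma \ref{lem:linear}, the pullback of $A_1$ under $Y_-\to Q_1$ is numerically equivalent to
\[
A_0+(a_1-a_0)(m_--1)H_-,
\]
which is ample. This morphism is thus finite and birational, and $Q_1$ is normal, so $Q_1=Y_-$. By symmetry $Q_2=Y_+$.

Lemma \ref{lem:linear} also shows that $G_2\to Q_1\times Q_2=Y_-\times Y_+$ is finite. It maps $G_2$ birationally onto the graph of $\psi$. Therefore $G_2=W$, its morphisms to $Q_1$ and $Q_2$ are $\pi_-$ and $\pi_+$, and
\begin{equation}\label{eq:D2}
(a_2-a_1)D_2\equiv\pi_+^*A_2-\pi_-^*A_1 .
\end{equation}

\medskip
\noindent{\em Step 4: Comparing the divisors $D_1,D_2,D_3$.}\par\medskip

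Consider the following divisors on $W$:
\[
F_-:=\pi_-^*D_1-D_2,\qquad F_+:=D_2-\pi_+^*D_3 .
\]
We claim that $F_\pm=E_\pm$.

First, $F_-$ is effective. Given $w\in W$, take a point $x\in T_2=X_1\cap X_2$ over it. For some sufficiently divisible $d$, there are sections $s_1,s_2$ of $dL$, of weights $da_1,da_2$, that do not vanish at $x$. Write $s_2/s_1=gt^k$, with $g\in K^*$ and $k=d(a_2-a_1)>0$. This function is a unit at $x$, so
\[
\dv g+kD_2=0\quad\text{near } w.
\]
It is regular on the set $\{s_1\ne0\}$, which is the inverse image in $X_1$ of a neighborhood of $\pi_-(w)$ in $Q_1=Y_-$. Restricting it to $T_1$, we get
\[
\dv g+kD_1\ge0\quad\text{near }\pi_-(w).
\]
Pulling this back to $W$ and subtracting gives $kF_-\ge0$ near $w$.

Next, a curve $C$ contracted by $\pi_-$ is not contracted by $\pi_+$, so \eqref{eq:D2} gives $F_-\cdot C=-D_2\cdot C<0$. Hence $C$ lies in the support of $F_-$. These curves cover the reduced divisor $E_-$, so $F_-\ge E_-$. By symmetry $F_+\ge E_+$. On the other hand, by \eqref{eq:M},
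\[
F_-+F_+=\pi_-^*D_1-\pi_+^*D_3\sim\pi_-^*N_-+\pi_+^*N_+=E_-+E_+ .
\]
An effective divisor on $W$ that is linearly equivalent to zero is zero, and the claim follows.

\medskip
\noindent{\em Step 5: Uniqueness and criticality.}\par\medskip

By Step 4, $D_2\sim\pi_-^*N_--E_-=M$. Multiplying $t$ by an element of $K^*$, we may assume that $D_2=M$. Then Step 4 and \eqref{eq:M} give $D_1=N_-$ and $D_3=-N_+$. So $X_0=U_0$ and $X_3=U_3$, by \eqref{eq:ends}.

A point of $X_1$ outside $T_1\cup T_2$ satisfies $\mu_L(x_-)=a_1=\mu_L(x_+)$, so it is an inner fixed point. These points form a set of codimension at least two. Hence a rational function is regular on the part of $X_1$ over an open set $V\subset Y_-$ if and only if it is regular on the parts of $T_1$ and $T_2$ over $V$. By \eqref{eq:torsor} and \eqref{eq:push}, the ring of such functions is
\[
\bigoplus_{j\in\Z}\Big(\HH^0(V,jN_-)\cap\HH^0(\pi_-^{-1}V,jM)\Big)\,t^j=\cR_1(V).
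\]
Since $X_1\to Y_-$ is affine, we conclude that $X_1=U_1$. By symmetry $X_2=U_2$. Thus $X=U_0\cup U_1\cup U_2\cup U_3$. This identification preserves weights and is the identity on $K$, so it is equivariant and restricts to the identity on $Y_\pm$.

Finally, $X(a_1)=U_1$ and $X(a_2)=U_2$ contain fixed points by Step 1, so $a_1$ and $a_2$ are critical values of $L$. In particular the variety of Step 2 has no polarization of criticality smaller than three, and its criticality is exactly three.
\end{proof}

\end{document}
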